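\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Valuations of finite smoothness and the normal cycle.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\eps{\varepsilon}
\def\lam{\lambda}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ck{{\cal K}}
\def\ca{{\cal A}}
\def\fg{\mathfrak{g}}
\def\ri{\operatorname{relint}}
\def\supp{\operatorname{supp}}
\def\la{\langle}
\def\ra{\rangle}
\def\qed{ Q.E.D. }
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle
\begin{abstract}
Alesker proved that every smooth valuation on convex compact subsets of $\RR^n$ is obtained by integrating differential forms over the normal cycle. We determine exactly how much smoothness this conclusion requires. A continuous valuation with $r$ derivatives with respect to rigid motions is given by a continuous form if $r>n-1$, and by a form in $L^p_{loc}$ if $r>(n-1)(1-1/p)$. In particular every H\"older continuous valuation is given by a locally integrable form. For $n\ge2$ these inequalities are necessary, with a single exception: in the plane every continuous valuation is given by a locally integrable form.
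\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}\setcounter{subsection}{1}
This article asks which continuous valuations on a linear space are integrals of differential forms. No translation invariance is assumed.

Let $V=\RR^n$, $n\ge2$, and let $\ck(V)$ be the space of non-empty convex compact subsets of $V$ with the Hausdorff metric.

\begin{definition}
The space $CV(V)$ of {\itshape continuous valuations} consists of the continuous functions $\phi\colon\ck(V)\to\CC$ such that $\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)$ whenever $K\cup L$ is convex.
\end{definition}

The normal cycle $N(K)$ is the set of pairs $(x,u)\in M:=V\times S^{n-1}$ such that $u$ is an outer normal of $K$ at $x$. It is an oriented Lipschitz submanifold of dimension $n-1$. Alesker (\cite{A}, Theorem 5.2.2) proved that every {\itshape smooth} valuation can be written as
\begin{equation}\label{rep}
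\phi(K)=\int_K\omega+\int_{N(K)}\eta
\end{equation}
with smooth forms $\omega$ on $V$ and $\eta$ on $M$. His hypothesis asks for infinitely many derivatives with respect to the affine group, and for uniform differentiability of $\phi(tK+x)$ up to $t=0$.

We drop the second condition and assume only that the functions $g\mapsto\phi(gK)$ on the group of rigid motions have smoothness $r\ge0$, locally uniformly in $K$ (Definition \ref{class}). For $r=0$ this is no restriction. Let $1\le p\le\infty$. Theorem \ref{main1} says that all such valuations have a presentation (\ref{rep}) by forms in $L^p_{loc}$ (continuous forms if $p=\infty$) if and only if
$$r>(n-1)\Big(1-\frac1p\Big)\qquad\mbox{or}\qquad(n,p,r)=(2,1,0).$$
For continuous forms (\ref{rep}) holds for every $K$. For forms in $L^p_{loc}$ it is understood to hold for almost every position of every $K$. Theorem \ref{main2} adds that the passage from a valuation to a form costs exactly $(n-1)(1-1/p)$ derivatives, up to an arbitrarily small loss when $p=1$. It also shows that for any $r>0$ the formula holds for {\itshape every} body with $C^2$ boundary of positive curvature. This applies to all valuations which are H\"older continuous in the Hausdorff metric.

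The earlier extensions of Alesker's theorem known to us assume infinite smoothness. Bernig and Br\"ocker \cite{BB} described the smooth forms giving the zero valuation. Hofst\"atter and Knoerr \cite{HK} obtained (\ref{rep}) for $GL(V)$-smooth polynomial valuations without using the Irreducibility Theorem. Knoerr \cite{Kn} showed that for an affine smooth valuation on polytopes $\phi(tP+x)$ is smooth up to $t=0$ for each fixed polytope $P$. Without smoothness there are results in the translation invariant case. By P. McMullen \cite{M} such valuations of degree $n-1$ are given by continuous forms, and in any degree they define generalized valuations \cite{AF}. Our proofs use Alesker's theorem and \cite{BB}. The counterexample for $p=1$ uses a theorem of Tak\'a\v{c} \cite{T} on Jacobians.

Section \ref{back} collects known facts, and Section \ref{res} states the main results.

In Section \ref{diff} we attach to each continuous valuation $\phi$ a closed form $T_\phi$ with distribution coefficients.

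In Section \ref{est} we estimate $T_\phi$. The main point is that modifications of a body in disjoint caps change $\phi$ additively.

In Section \ref{int} we construct $\eta$ as a primitive of $T_\phi$.

Section \ref{opt} contains the counterexamples and the planar exception.

\section{Background.}\label{back}
Everything in this section is known. Put $m=n-1$. Let $B_R\subset V$ be the closed ball of radius $R$ about $0$, let $M_R=B_R\times S^m$, and let $\pi\colon M\to V$ be the projection. The seminorms $\|\phi\|_R=\sup_{K\subset B_R}|\phi(K)|$ make $CV(V)$ a Fr\'echet space.

Let $\ca$ be the group of orientation preserving affine maps, $G\subset\ca$ the group of motions, and $\fg$ the Lie algebra of $G$. A map $g\in\ca$ with linear part $L$ acts on $M$ by $g(x,u)=(gx,L^{-T}u/|L^{-T}u|)$, so that $N(gK)=gN(K)$. We put $(g^*\phi)(K)=\phi(gK)$.

\subsection{Some valuation theory.}
Following \cite{A}, a valuation $\phi\in CV(V)$ is {\itshape quasi-smooth} if $K\mapsto\phi(tK+x)$ maps $\ck(V)$ continuously to $C^n([0,1]\times V)$. These valuations form a Fr\'echet space $QV(V)$, with seminorms $\sup_{K\subset B_R}\|\phi(tK+x)\|_{C^n([0,1]\times B_R)}$, on which $\ca$ acts continuously. Its smooth vectors form the Fr\'echet space $SV(V)$ of {\itshape smooth} valuations. Denote the right hand side of (\ref{rep}) by $[\omega,\eta](K)$, and put $[\eta]=[0,\eta]$.

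\begin{theorem}[\cite{A}, 5.1.9 and 5.2.2]\label{alesker}
The map $(\omega,\eta)\mapsto[\omega,\eta]$ is a continuous surjection $\Omega^n(V)\oplus\Omega^m(M)\to SV(V)$.
\end{theorem}
Since $[d\theta,0]=[\pi^*\theta]$, the map $\eta\mapsto[\eta]$ is already onto.

Let $h_K$ be the support function of $K$. We also write $\phi(h_K)$ for $\phi(K)$.

\begin{lemma}\label{lattice}
Let $\phi\in CV(V)$ and let $h$ be a support function.

(i) $L\mapsto\phi(\max(h,h_L))$ is a continuous valuation.

(ii) Let $h+f_1,\dots,h+f_k$ be support functions with $f_i\ge0$ and $f_if_j=0$ for $i\ne j$. Then $h+\sum f_i=\max_i(h+f_i)$ is a support function and
$$\phi\Big(h+\sum f_i\Big)-\phi(h)=\sum\big(\phi(h+f_i)-\phi(h)\big).$$
\end{lemma}
{\bf Proof.} If $K\cup L$ is convex then $\min(h_K,h_L)=h_{K\cap L}$. Conversely let $\min(h_K,h_L)$ be convex, and suppose $x\in\operatorname{conv}(K\cup L)\setminus(K\cup L)$. Then the convex set $\{u:\la x,u\ra>\min(h_K,h_L)(u)\}$ is the disjoint union of the non-empty open sets $\{\la x,\cdot\ra>h_K\}$ and $\{\la x,\cdot\ra>h_L\}$, which is impossible. So the valuation property says that $\phi(\max(h_1,h_2))+\phi(\min(h_1,h_2))=\phi(h_1)+\phi(h_2)$ whenever the minimum is convex. Now (i) follows by distributivity and (ii) by induction. \qed

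A valuation on polytopes, with $\phi(\emptyset)=0$, extends linearly to the span of their indicator functions (\cite{S}, Section 6.2). This span contains $1_{\ri P}=\sum_F(-1)^{\dim P-\dim F}1_F$, where $F$ runs over the non-empty faces of $P$, including $P$. Choose $v_F\in\ri F$ and let $C_F$ be the cone generated by $P-v_F$. The Brianchon--Gram identity and its companion (see e.g. \cite{KP}) read
\begin{equation}\label{BG}
\sum_F(-1)^{\dim F}1_{tv_F+C_F}=\begin{cases}1_{tP},&t>0,\\(-1)^{\dim P}1_{\ri(tP)},&t<0.\end{cases}
\end{equation}
(For $t<0$ and $x$ in the affine hull of $P$, the value of the sum at $tx$ is one minus the Euler characteristic of the union of the facets whose inequalities are strict at $x$. This union is the whole boundary if $x\in\ri P$, and is contractible otherwise.)

\subsection{Some contact geometry.}
The contact form of $M$ is $\alpha=\la u,dx\ra$. Multiples of $\alpha$ are called {\itshape vertical}; they vanish on normal cycles. The {\itshape horizontal part} of $\eta$ is $\eta^\circ=\eta-\alpha\wedge i_{(u,0)}\eta$. Thus $[\eta^\circ]=[\eta]$.

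For $\eta\in\Omega^m(M)$ there is a unique vertical form $\eta'$ such that $D\eta:=d(\eta+\eta')$ is vertical (Rumin \cite{R}). The differential operator $D$ has order two and commutes with $\ca$. For an $n$-form $T$ and a compactly supported $m$-form $\beta$ put $\la T,\beta\ra=\int_MT\wedge\beta$. The Stokes formula gives
\begin{equation}\label{adj}
\la D\eta,\beta\ra=\pm\int_M\eta\wedge D\beta.
\end{equation}
By \cite{BB}, Theorem 1, $[\eta]=0$ implies $D\eta=0$. Hence for $\phi=[\omega,\eta]\in SV(V)$ the closed vertical form
\begin{equation}\label{T}
T_\phi=D\eta+\pi^*\omega
\end{equation}
depends only on $\phi$. By the open mapping theorem it depends continuously on $\phi\in SV(V)$. Write $T_\phi=\alpha\wedge\tau$. If $K$ is smooth with positive curvature and $f\in C^\infty(S^m)$, Cartan's formula gives
\begin{equation}\label{var}
\frac{d}{ds}\Big|_0\phi(h_K+sf)=\int_{N(K)}f(u)\,\tau.
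\end{equation}

On $\{u_n>0\}\subset M$ we use coordinates $(x',x_n,y)\in\RR^m\times\RR\times\RR^m$, where $u$ is proportional to $(y,1)$. Their origin is $z_0=(0,e_n)$, and $\alpha$ is proportional to $\alpha_0=dx_n+\la y,dx'\ra$. The linear map $\delta_t(x',x_n)=(tx',t^2x_n)$, $t>0$, acts by
$$\delta_t(x',x_n,y)=(tx',t^2x_n,ty),\qquad\delta_t^*\alpha_0=t^2\alpha_0.$$

\section{Valuations of finite smoothness.}\label{res}
\subsection{Some definitions.}
\begin{definition}\label{class}
Let $r\ge0$. A valuation $\phi\in CV(V)$ belongs to $CV^r(V)$ if for every $R$ there is $C$ with the following property. For all $K\subset B_R$ and $0<\eps\le1$ there is a polynomial $P$ on $\fg$ of degree at most $r$ such that
$$|\phi(e^XK)-P(X)|\le C\eps^r\qquad\mbox{for }|X|\le\eps.$$
\end{definition}
This is the H\"older--Zygmund condition. It holds if $r=k+\gamma$, $0\le\gamma\le1$, and the functions $g\mapsto\phi(gK)$ on $G$ are of class $C^{k,\gamma}$ locally uniformly in $K$. Thus $CV^0(V)=CV(V)$. For $0<r\le1$ the class $CV^r(V)$ contains all valuations which are locally $r$-H\"older in the Hausdorff metric.

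\begin{definition}
Locally integrable Borel forms $(\omega,\eta)$ {\itshape represent} $\phi$ if for every $K\in\ck(V)$ one has $\phi(gK)=[\omega,\eta](gK)$ for almost all $g\in G$.
\end{definition}
For continuous forms both sides are continuous in $g$, so this means that (\ref{rep}) holds for all $K$. In general the integrals exist for almost all $g$. Indeed $G$ is transitive on $M$, so for compact $G_0\subset G$ the Fubini theorem gives
\begin{equation}\label{fub}
\int_{G_0}\int_{N(gK)}|\eta|\,d{\cal H}^m\,dg\le C\|\eta\|_{L^1(M_R)},
\end{equation}
with $C,R$ depending on $K$ and $G_0$.

Let $s>0$. A form lies in the local Besov space $B^s_{p,\infty}$ if and only if it is locally a sum $\sum_{j\ge0}\eta_j$ with $\|\eta_j\|_{W^{k,p}}=O(2^{j(k-s)})$ for each integer $k\ge0$ (see \cite{BL}, Chapter 6). For non-integer $s$ the space $B^s_{\infty,\infty}$ is the H\"older space $C^s$.

\subsection{Main results.}
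For $1\le p\le\infty$ put $\sigma_p=(n-1)(1-1/p)$. Let $C^2_+$ be the class of convex bodies with $C^2$ boundary of positive curvature.

\begin{theorem}\label{main1}
Let $n\ge2$, $1\le p\le\infty$, $r\ge0$. The following are equivalent.

(a) Every $\phi\in CV^r(V)$ is represented by forms with coefficients in $L^p_{loc}$ (with continuous coefficients if $p=\infty$).

(b) $r>\sigma_p$, or $(n,p,r)=(2,1,0)$.
\end{theorem}

\begin{theorem}\label{main2}
Let $n\ge2$, $r>0$. Every $\phi\in CV^r(V)$ is represented by a pair $(0,\eta)$ such that

(i) $\eta\in B^{r-\sigma_p}_{p,\infty}$ for all $1<p\le\infty$ with $r>\sigma_p$, and $\eta\in B^s_{1,\infty}$ for all $0<s<r$;

(ii) $\phi(K)=\int_{N(K)}\eta$ for every $K\in C^2_+$, the integral converging absolutely.

On the other hand there is $\phi\in CV^r(V)$ which is not represented by forms in $B^s_{p,\infty}$ for any $p$ and any positive $s>r-\sigma_p$.
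\end{theorem}
We do not decide whether $s=r$ is allowed for $p=1$. The proofs occupy the rest of the article.

\section{The differential of a continuous valuation.}\label{diff}
In this auxiliary section we extend $\phi\mapsto T_\phi$ to $CV(V)$. This needs a differentiability statement like the one in \cite{Kn}, but with bounds uniform over all polytopes.

\subsection{Regularization.}
By the spectrum of a bounded function we mean the support of its Fourier transform.

\begin{lemma}\label{band}
Let $\psi$ be a linear functional on the span of the indicator functions of closed convex polyhedra, and let $\lam\ge1$. Assume that for each such polyhedron $P$ the function $x\mapsto\psi(P+x)$ is continuous, is bounded by $A$, and has spectrum in $B_\lam$. Then for all polytopes $P\subset B_R$, $x\in V$ and $0<t\le1$
$$|\partial_t^j\psi(tP+x)|\le C(n,j,R)\,A\lam^{j+n}.$$
\end{lemma}
{\bf Proof.} Fix a finite set $\Sigma=-\Sigma\subset S^m$ containing the coordinate vectors. We consider only polytopes $\{x:\la x,u\ra\le c_u,\ u\in\Sigma\}$. This suffices, since the constants $C$ below do not depend on $\Sigma$.

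Let $\ell=\eps/\lam$, with $\eps\in(0,1]$ to be chosen. Let $A'$ be the supremum of $|\psi(\ri P)|$ over those of our polytopes which lie in a translate of $[0,\ell]^n$. They have at most $2^{|\Sigma|}$ faces, so $A'<\infty$.

For $P\subset[-d,d]^n$ and $t\in\RR$ put
$$f(t)=\sum_F(-1)^{\dim F}\psi(x+tv_F+C_F).$$
This function is bounded, with spectrum in $[-b,b]$, $b=\sqrt n\lam d$. By (\ref{BG}), $f(t)=\psi(x+tP)$ for $t>0$, and $f(t)=\pm\psi(\ri(x+tP))$ for $t<0$. Cut $\ri(x+tP)$ by the relatively open cells, of all dimensions, of the cubical grid of mesh $\ell$. Each non-empty piece is the relative interior of a polytope occurring in the definition of $A'$. Hence
$$|f(t)|\le A+CA'(1+|t|d/\ell)^n\qquad(t\in\RR).$$
Fix a Schwartz function $\theta$ with $\hat\theta=1$ near $[-1,1]$. Then $f^{(j)}(t)=b^j\int\theta^{(j)}(s)f(t-s/b)\,ds$, so
\begin{equation}\label{bern}
|f^{(j)}(t)|\le C_j(\lam d)^j\big(A+A'\eps^{-n}(1+|t|\lam d)^n\big).
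\end{equation}
Take $d=\ell$ and $j=n+1$. For $|t|\le2n+1$ we get $|f^{(n+1)}(t)|\le C(A+\eps A')$. The finite difference of order $n+1$ with nodes $-1,1,3,\dots,2n+1$ has a bound of the same form. Since $|f|\le A$ at the positive nodes,
$$|\psi(\ri(x-P))|=|f(-1)|\le C(A+\eps A').$$
Thus $A'\le C(A+\eps A')$. For a suitable $\eps=\eps(n)$ this gives $A'\le2CA$. Now apply (\ref{bern}) with $d=R$. \qed

For $f\in C_c^\infty(\ca)$ put $\phi_f=\int f(g)\,g^*\phi\,dg$, where $dg$ is a right Haar measure.

\begin{proposition}\label{moll}
The map $\phi\mapsto\phi_f$ takes $CV(V)$ continuously to $SV(V)$.
\end{proposition}
{\bf Proof.} First let $\rho\in C_c^\infty(V)$ and $\phi^\rho(K)=\int\rho(y)\phi(K+y)\,dy$. Take $R$ with $\supp\rho\subset B_R$ and put $Q=[-3R,3R]^n$. Use a Littlewood--Paley decomposition $\rho=\sum_{i\ge0}\rho_i$. Here $\rho_i$ has spectrum in $B_{2^{i+1}}$, and $\|\partial^\gamma\rho_i\|_{L^1}\le C2^{-ik}\|\rho\|_{C^{k+|\gamma|}}$ for each $k$. Lemma \ref{band} applies to
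$$\psi_{i,\gamma}(P)=\int\partial^\gamma\rho_i(y)\,\phi((P+y)\cap Q)\,dy.$$
(The second factor is bounded, and is continuous in $y$ off the boundary of $Q-P$.) For polytopes $P\subset B_R$ and $(t,x)\in(0,1]\times B_R$ we have $\phi^\rho(tP+x)=\sum_i\psi_{i,0}(tP+x)$, and $\partial_x^\gamma$ replaces $\psi_{i,0}$ by $\pm\psi_{i,\gamma}$. Summing over $i$ we obtain, for some $k$,
$$\|\phi^\rho(tP+x)\|_{C^{n+1}((0,1]\times B_R)}\le C\|\rho\|_{C^k}\sup_{K\subset Q}|\phi(K)|.$$
Polytopes are dense in $\ck(V)$, and $K\mapsto\phi^\rho(tK+x)$ is continuous into $C^0([0,1]\times B_R)$. By the Arzel\`a--Ascoli theorem it is continuous into $C^n$, with the same bound. So $\phi^\rho\in QV(V)$, and it depends continuously on $(\rho,\phi)$.

Integrating over translations first, we write $\phi_f=\int L^*(\phi^{\rho_L})\,dL$. Here $L$ runs over a compact set of linear maps and $\rho_L$ depends smoothly on $L$. Hence $\phi_f\in QV(V)$, and it depends continuously on $(f,\phi)$ when $\supp f$ stays in a compact set. Finally $g^*\phi_f=\phi_{f(\cdot\,g^{-1})}$. So $\phi_f$ is a smooth vector, and each of its derivatives has the form $\phi_{f'}$. \qed

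\subsection{Extension of the differential.}
\begin{proposition}\label{ext}
The map $\phi\mapsto T_\phi$ extends to a continuous $\ca$-equivariant map from $CV(V)$ to closed vertical $n$-forms with distribution coefficients. For each compact $Z\subset M$ there are $C,\nu,R$ such that
\begin{equation}\label{basic}
|\la T_\phi,\beta\ra|\le C\|\beta\|_{C^\nu}\|\phi\|_R\qquad\mbox{if }\supp\beta\subset Z.
\end{equation}
Formula (\ref{T}) holds for any locally integrable forms representing $\phi$.
\end{proposition}
{\bf Proof.} Fix $\beta$ and define an $n$-vector field $\hat\beta$ by $T\wedge\beta=T(\hat\beta)\,dz$ for all $n$-forms $T$. Choose $\kappa\in C_c^\infty(\ca)$ such that the image of $\kappa\,dg$ under $g\mapsto gz_0$ equals $dz$ on $\supp\beta$. Let $\{\xi_i\}$ be a basis of $\wedge^nT_{z_0}M$, and define $f_i\in C_c^\infty(\ca)$ by $\sum_if_i(g)\,g_*\xi_i=\kappa(g)\hat\beta(gz_0)$. For $\phi\in SV(V)$ we have $T_{\phi_f}=\int f(g)\,g^*T_\phi\,dg$, hence
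$$\la T_\phi,\beta\ra=\sum_iT_{\phi_{f_i}}(\xi_i).$$
By Proposition \ref{moll} this is continuous in $\phi$ for the topology of $CV(V)$. A separately continuous bilinear form on the product of a metrizable space and a Fr\'echet space is continuous. This gives (\ref{basic}) on $SV(V)$. Since $\phi_f\to\phi$ in $CV(V)$ along an approximate identity, we can extend by continuity.

If $(\omega,\eta)$ represent $\phi$, average $\omega,\eta,\phi$ over $G$ with a smooth approximate identity. The averaged forms are smooth and represent the averaged valuation. So (\ref{T}) holds for them, and we pass to the limit. \qed

\begin{lemma}\label{local}
Let $\phi\in CV(V)$.

(i) If $T_\phi=0$ then $\phi$ is constant.

(ii) Let $h$ be a support function and $\phi'(L)=\phi(\max(h,h_L))-\phi(h)$. Then $T_{\phi'}=T_\phi$ on $U=\{(x,u):\la x,u\ra>h(u)\}$.
\end{lemma}
{\bf Proof.} (i) By (\ref{var}) each $\phi_f$ is constant on smooth bodies of positive curvature, hence everywhere.

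(ii) Let $\psi=\phi'-\phi$. We claim that $\psi(K)=\psi(L)$ if $N(K)$ and $N(L)$ coincide outside $U$. In that case both $h_K$ and $h_L$ exceed $h$ wherever they differ. Apply Lemma \ref{lattice}(ii) to $h_K$ with the increments $(h_L-h_K)_+$ and $(h-h_K)_+$. It gives $\psi(h_K)=\psi(\max(h_K,h_L))$, and the claim follows by symmetry.

Let $U'$ be open and relatively compact in $U$. If $f$ is supported close to the identity, the smooth valuation $\psi_f$ has the same property for $U'$. Write $T_{\psi_f}=\alpha\wedge\tau$ and let $z\in U'$. By (\ref{var}), $\tau$ vanishes on $T_zN(K)$ for all smooth $K$ of positive curvature with $z\in N(K)$. These planes form a non-empty open subset of the Lagrangian Grassmannian of $(\ker\alpha_z,d\alpha)$. By analyticity $\tau$ vanishes on all Lagrangian planes. Moreover $dT_{\psi_f}=0$ gives $d\alpha\wedge\tau=0$ on $\ker\alpha_z$, that is, $\tau$ is primitive. A primitive $m$-form vanishing on all Lagrangian planes is zero (see \cite{BB}). Thus $T_{\psi_f}=0$ on $U'$, and in the limit $T_\psi=0$ on $U$. \qed

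\section{Estimates of the differential.}\label{est}\setcounter{subsection}{1}\setcounter{theorem}{0}
From now on $C$ and $R'$ may depend on $R$ and other fixed data, but not on $\phi$ or $t$. Let $Z=[-1,1]^{2m+1}$ in the coordinates $(x',x_n,y)$, and let $\nu,R_0$ be the numbers given for $Z$ by (\ref{basic}). For $0<t\le1$ define a lower semicontinuous function on $M$ by
$$O_t\phi(z)=\sup\big\{|\la(g\delta_t)^*T_\phi,\beta\ra|:\ g\in G,\ gz_0=z,\ \supp\beta\subset Z,\ \|\beta\|_{C^\nu}\le1\big\}.$$

\begin{proposition}\label{caps}
For $1\le p\le\infty$ and for each fixed $K\in C^2_+$ one has
$$\|O_t\phi\|_{L^p(M_R)}\le Ct^{m/p}\|\phi\|_{R'},\qquad\int_{N(K)}O_t\phi\,d{\cal H}^m\le Ct^m\|\phi\|_{R'}.$$
\end{proposition}
{\bf Proof.} The ellipsoid $E_t(z)=g\delta_tB_{R_0}$ depends only on $t$ and $z=gz_0$. Applying (\ref{basic}) to $(g\delta_t)^*\phi$ we get
\begin{equation}\label{sup}
O_t\phi(z)\le C\sup_{L\subset E_t(z)}|\phi(L)|.
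\end{equation}
This settles the case $p=\infty$. It also allows us to assume that $t$ is small in the second inequality, which we prove next.

There are $c_1,c_2>0$ such that for $z=(x,u)\in N(K)$ and $v\in S^m$
\begin{equation}\label{roll}
c_1|v-u|^2\le h_K(v)-\la x,v\ra\le c_2|v-u|^2.
\end{equation}
If $gz_0=z$ and $(\tilde x,v)\in g\delta_tZ$, then $|v-u|\le Ct$ and $|\la\tilde x-x,v\ra|\le Ct^2$. Hence $\la\tilde x,v\ra>h(v)$, where $h=h_K-c_3t^2$ on $S^m$ and $c_3$ is a large constant. For small $t$ the function $h$ is a support function. Let $\phi'$ be as in Lemma \ref{local}(ii). That lemma and (\ref{sup}) give
$$O_t\phi(z)=O_t\phi'(z)\le C\sup_{L\subset E_t(z)}|\phi'(L)|.$$
For $L\subset E_t(z)$ we have $h_L(v)\le\la x,v\ra+R_0(t|v-u|+t^2)$. By (\ref{roll}), $(h_L-h)_+$ vanishes outside a cap $|v-u|<c_4t$.

Let $z_1,\dots,z_k\in N(K)$ have $2c_4t$-separated normals, and let $L_i\subset E_t(z_i)$. By Lemma \ref{lattice}(ii), the sum of any subset of the numbers $\phi'(L_i)$ is a difference of two values of $\phi$. So its modulus is at most $2\|\phi\|_{R'}$. Sorting real and imaginary parts by sign gives $\sum|\phi'(L_i)|\le8\|\phi\|_{R'}$. Therefore $\sum_iO_t\phi(z_i)\le C\|\phi\|_{R'}$. Take a separated set of $k\ge ct^{-m}$ normals and average this inequality over all rotations of the set. We get
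$$\int_{S^m}O_t\phi(\nabla h_K(u),u)\,du\le Ct^m\|\phi\|_{R'}.$$
This is the second inequality, because $du$ and ${\cal H}^m$ are comparable on $N(K)$.

For the balls $K=x+B_1$, $|x|\le R+1$, the constants are uniform and $\nabla h_K(u)=x+u$. Integration in $x$ gives the case $p=1$. The other $p$ follow by H\"older's inequality. \qed

Let now $\phi$ be a $G$-smooth vector of $CV(V)$. Fix a basis of $\fg$. Let $\|\phi\|_{l,R}$ be the maximum of $\|X_1\cdots X_j\phi\|_R$ over $0\le j\le l$ and basis elements $X_i$. The form $T_{X\phi}$ is the Lie derivative of $T_\phi$ along $X$, and the fields $X\in\fg$ span $TM$. So in any chart the partial derivatives of order at most $l$ of the coefficients of $T_\phi$ are combinations, with fixed smooth factors, of the coefficients of the forms $T_{X_1\cdots X_j\phi}$, $j\le l$. In particular all derivatives of $T_\phi$ are locally distributions of one fixed order, so $T_\phi$ is smooth.

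\begin{corollary}\label{Tp}
Let $\phi$ be $G$-smooth, $l=m+3$, $0<t\le1$. Then
$$\|T_\phi\|_{L^p(M_R)}\le Ct^{-2-\sigma_p}\big(\|\phi\|_{R'}+t^l\|\phi\|_{l,R'}\big).$$
\end{corollary}
{\bf Proof.} Let $\beta$ be supported within distance $t/2$ of $z=(x,u)$, with $|\nabla^j\beta|\le t^{-2m-1-j}$ for $j\le\nu$. We claim that
\begin{equation}\label{bump}
|\la T_\phi,\beta\ra|\le Ct^{-m-3}\int_{-2t}^{2t}O_t\phi(x+su,u)\,ds.
\end{equation}
We may assume $z=z_0$. Take $\chi\in C_c^\infty(-1,1)$ of integral one. Then $\beta=t^{-2}\int_{-2t}^{2t}\beta_s\,ds$, where $\beta_s=\chi((x_n-s)/t^2)\beta$. Let $g_s$ be the translation by $se_n$. The form $(g_s\delta_t)^*\beta_s$ is supported in $Z$. Its $C^\nu$-norm is at most $Ct^{-m-1}$, because $\delta_t^*$ multiplies each coordinate $m$-form by $t^m$ or $t^{m+1}$. This proves (\ref{bump}).

The maps $(x,u)\mapsto(x+su,u)$ preserve measure. By Proposition \ref{caps} the right hand side of (\ref{bump}) has norm at most $Ct^{-2-\sigma_p}\|\phi\|_{R'}$ in $L^p(M_R)$.

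Let $a$ be a coefficient of $T_\phi$ in some chart, and let $W$ be a compact subset of the chart. For a smooth function $k$ on $\RR^{2m+1}$ supported in a small cube about $0$, put $k_t=t^{-2m-1}k(\cdot/t)$. Applying the last bound to $\phi$ and to its derivatives we get, for $|\gamma|=l$,
$$\|k_t*a\|_{L^p(W)}\le Ct^{-2-\sigma_p}\|\phi\|_{R'},\qquad\|k_t*\partial^\gamma a\|_{L^p(W)}\le Ct^{-2-\sigma_p}\|\phi\|_{l,R'}.$$
Choose $k$ of integral one with vanishing moments of orders $1,\dots,l-1$. Then $k_{1/2}-k=\sum_{|\gamma|=l}\partial^\gamma k^\gamma$, with smooth $k^\gamma$ supported in the same cube. With $t_i=2^{-i}t$ we have
$$a=k_t*a+\sum_{i\ge0}\sum_{|\gamma|=l}t_i^l\,k^\gamma_{t_i}*\partial^\gamma a.$$
Since $l>2+\sigma_p$, the bounds can be summed. \qed

\section{Integration with respect to the normal cycle.}\label{int}
\subsection{Construction of the form.}
We use a version of de Rham's regularization adapted to the contact structure. (For other homotopy formulas on contact manifolds see \cite{BFP}.) Put $a_u=a-\la a,u\ra u$. For $w=(a,b,c)\in V\times V\times\RR$ and $0\le t\le1$ define
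$$\Phi_{t,w}(x,u)=\Big(x+ta_u+t^2cu,\ \frac{u+tb_u}{|u+tb_u|}\Big).$$
Fix a smooth rotation invariant probability density $\rho(w)$ supported in $|w|\le1$. We take its support so small that the corresponding maps $\Phi=\Phi_{t,w}$ are diffeomorphisms with Jacobian at least $1/2$. For $T\in\Omega^n(M)$ put
$$(H_tT)_z(v_1,\dots,v_m)=-\int\rho(w)\,T_{\Phi(z)}\big(t\partial_t\Phi,d\Phi(v_1),\dots,d\Phi(v_m)\big)\,dw.$$
The operators $H_t$ commute with $G$, and $t^{-1}H_tT$ is smooth up to $t=0$. For closed $T$, Cartan's formula gives
\begin{equation}\label{hom}
T=\bar T+d\int_0^1H_tT\,\frac{dt}t,\qquad\bar T:=\int\rho(w)\,\Phi_{1,w}^*T\,dw.
\end{equation}

\begin{lemma}\label{H}
For $G$-smooth $\phi$ and $0<t\le1$ one has
$$|(H_tT_\phi)^\circ|\le Ct^{-m}O_t\phi,\qquad|(H_tT_\phi)^\circ|\le Ct^2\int\rho(w)\,|T_\phi|\circ\Phi_{t,w}\,dw.$$
\end{lemma}
{\bf Proof.} By equivariance we may work at $z_0$. In coordinates, $\Phi(z_0)=\delta_t(a',c,b')$ and $t\partial_t\Phi=d\delta_t(\tilde v_0)$, where $\tilde v_0=(a',2c,b')$. For $v=(\xi,0,\zeta)\in\ker\alpha$, differentiation gives $d\Phi(v)=t^{-1}d\delta_t(\tilde v)$, where
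$$\tilde v=\big(\xi+(t^2c-ta_n)\zeta,\ -\la a',\zeta\ra,\ (1-tb_n)\zeta+t^2\la b',\zeta\ra b'\big).$$
So for unit vectors $v_i\in\ker\alpha$
$$(H_tT_\phi)(v_1,\dots,v_m)=-t^{-m}\int\rho(w)\,(\delta_t^*T_\phi)_{(a',c,b')}(\tilde v_0,\dots,\tilde v_m)\,dw.$$
The $\tilde v_i$ are polynomials in $(t,w)$. After integration in $a_n,b_n$ the integral becomes $\la\delta_t^*T_\phi,\beta\ra$, with $\supp\beta\subset Z$ and $\|\beta\|_{C^\nu}\le C$. This proves the first bound.

Next, $T_\phi$ is the product of $\alpha_0$ and an $m$-form in $dx',dy$. Hence $|\delta_t^*T_\phi|\le Ct^{m+2}|T_\phi|\circ\delta_t$ on $Z$, which proves the second bound. \qed

\begin{proposition}\label{freq}
Let $\phi_\lam$, $\lam\in\{1,2,4,\dots\}$, be $G$-smooth valuations with $\|\phi_\lam\|_{l,R}=O(\lam^l)$ for all $l,R$. Then $\phi_\lam=[\eta_\lam]$ with smooth forms $\eta_\lam$ such that, for all $k,R$ and all $K\in C^2_+$,
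$$\|\eta_\lam\|_{W^{k,p}(M_R)}=\begin{cases}O(\lam^{k+\sigma_p}),&p>1,\\O(\lam^k\log2\lam),&p=1,\end{cases}\qquad\int_{N(K)}|\eta_\lam|\,d{\cal H}^m=O(\log2\lam).$$
\end{proposition}
{\bf Proof.} Let $T=T_{\phi_\lam}$ and $\zeta=\int_0^1H_tT\,dt/t$. Corollary \ref{Tp} with $t=1/\lam$ gives $\|T\|_{L^p(M_R)}=O(\lam^{2+\sigma_p})$ for all $R$. By Lemma \ref{H} and Proposition \ref{caps},
\begin{align*}
\|(H_tT)^\circ\|_{L^p(M_R)}&\le C\min\big(t^{-\sigma_p},\,t^2\lam^{2+\sigma_p}\big),\\
\int_{N(K)}|(H_tT)^\circ|\,d{\cal H}^m&\le C\min\big(1,\,t^2\lam^{2+m}\big).
\end{align*}
Integration against $dt/t$ shows that $\zeta^\circ$ satisfies the required bounds with $k=0$. The map $\phi_\lam\mapsto\zeta^\circ$ is linear and commutes with $G$. Applying the same bounds to $\lam^{-j}X_1\cdots X_j\phi_\lam$ we estimate all Lie derivatives of $\zeta^\circ$ along $\fg$. This gives the bounds for every $k$.

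The maps $w\mapsto\Phi_{1,w}(z)$ are submersions, so $T\mapsto\bar T$ has a smooth properly supported kernel. By (\ref{basic}) the closed forms $\bar T$ are bounded in $C^\infty$, uniformly in $\lam$. Every $n$-form vanishes on $\{0\}\times S^m$. Hence the homotopy $(x,u)\mapsto(sx,u)$ yields primitives $\bar\zeta$ of $\bar T$ which are also bounded in $C^\infty$.

By (\ref{hom}), $d(\zeta+\bar\zeta)=T$. As $T$ is vertical, $D(\zeta+\bar\zeta)=T$. By Lemma \ref{local}(i) the valuation $\phi_\lam-[\zeta^\circ+\bar\zeta]$ is a constant $c_\lam$. Evaluating it at points $\{x\}$ and integrating over $x\in B_1$, we get $c_\lam=O(\log2\lam)$ from the $L^1$ bound. Put $\eta_\lam=\zeta^\circ+\bar\zeta+c_\lam\,du$, where $du$ is the volume form of $S^m$ of total mass one. \qed

\subsection{Proof of existence.}
\begin{lemma}\label{dec}
Let $\phi\in CV^r(V)$, $r>0$. Then $\phi=\sum_{j\ge0}\phi_j$, where the $\phi_j$ are $G$-smooth and $\|\phi_j\|_{l,R}=O(2^{j(l-r)})$ for all $l,R$.
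\end{lemma}
{\bf Proof.} Fix an integer $q\ge2r$. Take $\kappa\in C_c^\infty(\fg)$ with small support, integral one, and vanishing moments of orders $1,\dots,q-1$. Let $\kappa_j=2^{j\dim\fg}\kappa(2^j\cdot)$, $\theta_0=\kappa_0$, and $\theta_j=\kappa_j-\kappa_{j-1}$. Put
$$\phi_j(K)=\int\theta_j(X)\,\phi(e^XK)\,dX.$$
These valuations are $G$-smooth and sum to $\phi$. A derivative of $\phi_j$ of order $l$ takes at $K$ the value $\int(\Lambda^t\theta_j)(X)\phi(e^XK)\,dX$. Here $\Lambda$ is a left invariant operator of order $l$ on $G$, written in exponential coordinates, and $\Lambda^t$ is its transpose.

Let $j\ge1$, $\eps=2^{1-j}$, and let $P$ be as in Definition \ref{class}. Replacing $\phi(e^XK)$ by $P(X)$ changes the integral by $O(\eps^{r-l})$. The polynomial $P$ is uniformly bounded for $|X|\le\eps$, so its coefficients are $O(\eps^{-r})$. The moments of $\theta_j$ of order less than $q$ vanish, so $\int\theta_j\,\Lambda P=O(\eps^{q-r})=O(\eps^r)$. \qed

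{\bf Proof} of Theorem \ref{main2}(i),(ii). Apply Proposition \ref{freq} to the valuations $2^{jr}\phi_j$, with $\lam=2^j$. We get $\phi_j=[\eta_j]$ with $\|\eta_j\|_{W^{k,p}(M_R)}=O(2^{j(k+\sigma_p-r)})$, up to a factor $j+1$ if $p=1$. Let $\eta=\sum\eta_j$ at the points where this series converges absolutely, and $\eta=0$ elsewhere. Then (i) holds.

By dominated convergence, $\phi(K)=\int_{N(K)}\eta$ whenever $\sum_j\int_{N(K)}|\eta_j|\,d{\cal H}^m<\infty$. By (\ref{fub}) this holds for almost all positions of any $K$. By Proposition \ref{freq} it holds for every $K\in C^2_+$. \qed

\section{Optimality.}\label{opt}
Theorem \ref{main2}(i) gives statement (a) of Theorem \ref{main1} for $r>\sigma_p$. Proposition \ref{sharp} below completes Theorem \ref{main2} and disproves (a) for $0<r\le\sigma_p$, hence also for $r=0$, $p>1$. The remaining case $r=0$, $p=1$ is settled by Propositions \ref{meagre} and \ref{plane}.

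\subsection{The loss of derivatives.}
\begin{proposition}\label{sharp}
For each $r>0$ there is $\phi\in CV^r(V)$ with the following properties for all $p$. If $\phi$ is represented by forms in $L^p_{loc}$ (continuous forms if $p=\infty$), then $r>\sigma_p$. If it is represented by forms in $B^s_{p,\infty}$, $s>0$, then $s\le r-\sigma_p$.
\end{proposition}
{\bf Proof.} Take a non-zero real $b\in C_c^\infty(\{y\in\RR^m:1<|y|<2\})$. For $\lam\in\{1,2,4,\dots\}$ put
$$f_\lam=\lam^mb(\lam y)e^{i\lam x_1},\qquad\eta_\lam=f_\lam\,dy_1\wedge\dots\wedge dy_m,\qquad\phi=\sum_\lam\lam^{-r}[\eta_\lam].$$
A Lie derivative of $\eta_\lam$ of order $l$ along $\fg$ has the form $F(x,u)\,du$. On $M_R$ we have $F=O(\lam^{m+l})$, and $F$ vanishes for $u$ outside a set of measure $O(\lam^{-m})$. For smooth $K$ of positive curvature $[F\,du](K)=\int F(\nabla h_K(u),u)\,du$. Hence $\|[\eta_\lam]\|_{l,R}=O(\lam^l)$.

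Given $\eps$, replace $[\eta_\lam](e^XK)$ by its Taylor polynomial of degree $\lfloor r\rfloor$ if $\lam\eps\le1$, and by zero otherwise. For $|X|\le\eps$ the total error is at most $C\sum_\lam\lam^{-r}\min(1,(\lam\eps)^{\lfloor r\rfloor+1})=O(\eps^r)$. So $\phi\in CV^r(V)$.

Let $dy''=dy_2\wedge\dots\wedge dy_m$. Adding $\partial_{x_1}f_\lam\,\alpha_0\wedge dy''$ to $\eta_\lam$ and differentiating, we find
$$D\eta_\lam=d(\partial_{x_1}f_\lam)\wedge\alpha_0\wedge dy''.$$
Take $\chi\in C_c^\infty(V)$ of integral one, and let
$$\beta_\lam=\chi(x)b(\lam y)e^{-i\lam x_1}\,dy_1\wedge dx_2\wedge\dots\wedge dx_m.$$
The supports for different $\lam$ are disjoint, so $|\la T_\phi,\beta_\lam\ra|=\lam^{2-r}\int b^2$.

If $(\omega,\eta)$ represent $\phi$, then by Proposition \ref{ext} and (\ref{adj})
$$\la T_\phi,\beta_\lam\ra=I_\lam(\omega,\eta):=\pm\int\eta\wedge D\beta_\lam+\int\pi^*\omega\wedge\beta_\lam.$$
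The coefficients of $\beta_\lam$ and $D\beta_\lam$ are products of $e^{-i\lam x_1}$ with functions whose $x_1$-derivatives of each order are $O(\lam^2)$. Their supports lie in a fixed compact set and have measure $O(\lam^{-m})$. Integration by parts and H\"older's inequality give, for arbitrary forms and each $k\ge0$,
$$|I_\lam(\omega,\eta)|\le C_k\lam^{2-\sigma_p-k}\|(\omega,\eta)\|_{W^{k,p}}.$$
For forms in $L^p_{loc}$, or continuous forms if $p=\infty$, approximation by smooth forms yields $I_\lam=o(\lam^{2-\sigma_p})$. For forms in $B^s_{p,\infty}$, summation over the dyadic pieces yields $I_\lam=O(\lam^{2-\sigma_p-s})$. Comparison with $\lam^{2-r}$ proves both statements. \qed

\subsection{Continuous valuations in dimension at least three.}
For $a\in L^1([0,1]^m)$ let $J(a)$ be the supremum of $|\int a\det\nabla\Pi|$ over all $1$-Lipschitz maps $\Pi\colon[0,1]^m\to\RR^m$. The next lemma is due to Tak\'a\v{c}. For completeness we give a short proof, based like his on the checkerboard idea of Burago and Kleiner \cite{BK}.

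\begin{lemma}[\cite{T}]\label{jac}
If $m\ge2$ then $\inf_{a\ne0}J(a)/\|a\|_{L^1}=0$.
\end{lemma}
{\bf Proof.} Write points as $(s,y)\in[0,1]\times[0,1]^{m-1}$. Let $k$ be a large power of $2$, and let $\ell_j=k^{-2j}$. Put $E_1=[0,1]^{m-1}$ and $E_{j+1}=\{y\in E_j:\lfloor y_1/\ell_{j+1}\rfloor\mbox{ is even}\}$. Let $\mu_j$ be the normalized Lebesgue measure on $[0,1]\times E_j$. Let $a$ be the density of $\sum_{j=1}^kr_j\mu_j$, where $r_j(s)=(-1)^{\lfloor s/\ell_j\rfloor}$. The $r_j$ are orthonormal, so testing $a$ against $r_j$ on $[0,1]\times(E_j\setminus E_{j+1})$ gives $\|a\|_{L^1}\ge k/2$.

Let $f_j(s,y)$ be the mean of $\partial_s\Pi(\cdot,y)$ over the interval of the grid $k\ell_j\mathbb Z$ containing $s$. It is bounded by $1$ and is $2/(k\ell_j)$-Lipschitz in $y$. Put $g_j=|f_{j+1}-f_j|^2$. By orthogonality $\sum_j\int g_j\,ds\le1$ for each $y$. The $y$-marginals of $\mu_j$ and $\mu_{k+1}$ agree on all grid cubes of side $2\ell_{j+1}$, so $|\int g_j\,d(\mu_j-\mu_{k+1})|\le C/k$. Hence $\sum_{j\le k}\int g_j\,d\mu_j\le C$.

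Fix $\theta>0$. For $1$-Lipschitz maps of the unit cube the Stokes formula gives
$$\Big|\int(\det\nabla\Pi-\det\nabla\Pi')\Big|\le C\|\Pi-\Pi'\|_{L^\infty}\le\theta+C_\theta\int|\Pi-\Pi'|^2.$$
Split $[0,1]\times E_j$ into pairs $Q,\,Q+\ell_je_1$ of grid cubes of side $\ell_j$, with $r_j=1$ on $Q$. Let $c$ be a value of $f_j$ on $Q$, and put $\Pi'=\Pi(\cdot+\ell_je_1)-\ell_jc$. On $Q$ we have $|\Pi-\Pi'|\le\int_s^{s+\ell_j}\sqrt{g_j}\,ds'+C\ell_j/k$. Rescaling the last display to $Q$ and summing over the pairs gives
$$\Big|\int r_j\det\nabla\Pi\,d\mu_j\Big|\le\theta+C'_\theta\Big(k^{-2}+\int g_j\,d\mu_j\Big).$$
Thus $J(a)\le k\theta+C''_\theta$. Let $k\to\infty$, and then $\theta\to0$. \qed

\begin{proposition}\label{meagre}
For $n\ge3$ the valuations represented by locally integrable forms constitute a meagre subset of $CV(V)$.
\end{proposition}
{\bf Proof.} On $\{u_n>0\}$ use the coordinates $q=x'+y$, $\xi=x'$, $\zeta=x_n+\la q,\xi\ra-|\xi|^2/2$. Then $\alpha_0=d\zeta-\sum\xi_i\,dq_i$. Write $dq$, $d\xi$ for the coordinate $m$-forms. Let $\widehat{dq_i}$, $\widehat{d\xi_i}$ be their contractions with $\partial_{q_i}$, $\partial_{\xi_i}$.

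For $a\in C_c^\infty((0,1)^m)$ the form $\eta_a=a(q)\,d\xi$ extends by zero to a smooth form on $M$. Let $K$ be smooth with positive curvature, and let $v(y)=h_K(y,1)$. On $N(K)$ we have $\xi=\nabla v(y)$ and $q=y+\nabla v(y)$. Since $v$ is convex, $q$ is a global coordinate on this part of $N(K)$, and $\xi$ is a $1$-Lipschitz function of $q$. Hence
\begin{equation}\label{Ja}
\|[\eta_a]\|_R\le J(a)\qquad\mbox{for all }R.
\end{equation}
Put $\Omega=\sum_id\xi_i\wedge\widehat{dq_i}$. For a smooth function $w(q)$, direct differentiation gives
\begin{align*}
D\eta_a&=d\Big(\eta_a-\alpha_0\wedge\sum_i\partial_ia\,\widehat{d\xi_i}\Big)=\alpha_0\wedge\sum_{i,j}\partial_i\partial_ja\,dq_j\wedge\widehat{d\xi_i},\\
D(w\Omega)&=d\Big(w\Omega-\alpha_0\wedge\sum_i\partial_iw\,\widehat{dq_i}\Big)=\Delta w\,\alpha_0\wedge dq.
\end{align*}
Let $\rho\in C_c^\infty((0,1)^m)$, $|\rho|\le1$. Let $w$ be its Newtonian potential, multiplied by a fixed cutoff function equal to $1$ near the cube. Then $w,\nabla w,\Delta w$ are bounded uniformly in $\rho$, and $\Delta w=\rho$ on the cube. Fix a compactly supported smooth $\chi(\xi,\zeta)$ of integral one, and put $\beta_\rho=\chi w\Omega$.

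The commutator of $D$ with $\chi$ has order one. So $\beta_\rho$ and $D\beta_\rho$ are uniformly bounded, with supports in a fixed compact set. By Proposition \ref{ext} and (\ref{adj}), $\sup_\rho|\la T_\phi,\beta_\rho\ra|<\infty$ for each $\phi$ represented by locally integrable forms.

Suppose that these $\phi$ form a non-meagre set. The Banach--Steinhaus theorem then gives $C,R$ such that $|\la T_\phi,\beta_\rho\ra|\le C\|\phi\|_R$ for all $\phi\in CV(V)$ and all $\rho$. But
$$\la D\eta_a,\beta_\rho\ra=\pm\int w\,\Delta a\,dq=\pm\int a\rho\,dq.$$
With (\ref{Ja}) this gives $\|a\|_{L^1}\le CJ(a)$ for smooth $a$, and by density for all $a\in L^1$. This contradicts Lemma \ref{jac}. \qed

\subsection{Continuous valuations in the plane.}
\begin{proposition}\label{plane}
Every continuous valuation on $\RR^2$ is represented by a locally integrable form.
\end{proposition}
{\bf Proof.} Let $R\ge4$ and $Q=[-R,R]^2$. Let $\phi=[\eta]$ be a real smooth valuation with $|\phi(K)|\le A$ for $K\subset Q$, where $A>0$. We will show that $\phi=[\tilde\eta]$ for a smooth form with
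\begin{equation}\label{L1}
\|\tilde\eta\|_{L^1(M_{R-3})}\le CR^2A,
\end{equation}
$C$ being an absolute constant. This suffices. Indeed, by Proposition \ref{moll} any continuous valuation is a sum of smooth ones $\phi_j$ which are $O(2^{-j})$ on subsets of $[-j,j]^2$. Apply (\ref{L1}) to their real and imaginary parts, sum the forms, and use (\ref{fub}).

Write $u=(\cos\theta,\sin\theta)$. The $G$-invariant fields $X=-\sin\theta\,\partial_{x_1}+\cos\theta\,\partial_{x_2}$ and $Y=\partial_\theta$ span $\ker\alpha$. Call a path in $\operatorname{int}Q\times S^1$ {\itshape positive} if it consists of finitely many forward trajectories of $X$ and $Y$.

Let $\gamma$ be a non-constant closed positive path, so that $\int_\gamma d\theta=2\pi k$ with $k\ge1$. Cut it into $4k$ arcs $\gamma_i$ at successive points $z_i$ with $\theta=i\pi/2$. A point $(x,u)\in M$ defines the half-plane $\{\la\cdot-x,u\ra\le0\}$. Let $H_i$ be the half-plane of $z_i$, and let $C_i$ be the intersection of the half-planes of all points of $\gamma_i$. The boundary of $C_i$ is the projection of $\gamma_i$ prolonged by two rays. As chains,
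$$\gamma=\sum_{i=1}^{4k}\big(N(C_i\cap Q)-N(H_i\cap Q)\big)+kN(Q).$$
Indeed, in the sum the segments along the rays cancel, and so do the quarter turns at their ends on $\partial Q$. So the sum differs from $\gamma$ by a cycle supported on the circle $N(Q)$, whose multiplicity is found by integrating $d\theta$.

It follows that $|\int_\gamma\eta|\le9kA$. Thus $\eta'=\eta+2A\,d\theta$ has non-negative integrals over all closed positive paths. Let $F(z)$ be the infimum of $\int\eta'$ over positive paths from a fixed point to $z$. Any two points are joined by a positive path of bounded length (turn, go straight, turn), so $F$ is bounded. It is measurable, since the sets $\{F<c\}$ are $\sigma$-compact. By its definition $XF\le\eta'(X)$ and $YF\le\eta'(Y)$ as distributions.

Average $F$ over a small neighborhood of the identity in $G$ and cut it off. We obtain $\tilde F\in C^\infty(M)$ satisfying these inequalities on $M_{R-1}$ up to an error $A$. Put $\tilde\eta=(\eta-d\tilde F)^\circ$. Then $[\tilde\eta]=\phi$, and $\tilde\eta(X),\tilde\eta(Y)\ge-3A$ on $M_{R-1}$. For $|x|\le R-2$ we have
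$$\int_{N(x+B_1)}\big(\tilde\eta(X)+\tilde\eta(Y)\big)\,d\theta=\phi(x+B_1)\le A.$$
Therefore $\int_{N(x+B_1)}|\tilde\eta|\,d\theta\le CA$. Integration in $x$ proves (\ref{L1}). \qed

\end{document}
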